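\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\n}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Coupled Dirac-harmonic spheres]{Coupled Dirac-harmonic spheres in round spheres and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is a Dirac-harmonic map $(\phi,\psi)$ from $S^2$ to the round sphere $S^n$ with $\phi$ not harmonic if and only if $n\geq4$. Such solutions exist, with arbitrarily large energy, in all irreducible symmetric spaces outside a list of ten. For seven of the ten we prove that they do not exist. Our solutions are not conformal, and they give rise to non-harmonic solutions on every closed spin surface.
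\end{abstract}

\subjclass[2020]{58E20, 53C27, 53C35}
\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian spin surface with spinor bundle $\Sigma M$, and let $\phi$ be a smooth map from $M$ to a Riemannian manifold $N$. The Levi-Civita connections and Clifford multiplication define a Dirac operator $\slashed D$ on $\Sigma M\otimes\phi^{-1}TN$. Following Chen, Jost, Li and Wang \cite{cjlw1}, a \emph{Dirac-harmonic map} is a critical point $(\phi,\psi)$ of
\begin{equation}
L(\phi,\psi)=\int_M\big[|d\phi|^2+\lan\psi,\slashed D\psi\ran\big]*1 .
\end{equation}
It is \emph{uncoupled} if $\phi$ is harmonic, and \emph{coupled} otherwise. The functional is conformally invariant. Solutions on $M=S^2$, which we call \emph{Dirac-harmonic spheres}, are the bubbles of the compactness theory \cite{cjlw2}.

Yang \cite{y} classified the Dirac-harmonic maps from $S^2$ to $S^2$, and asked whether $\phi$ can ever fail to be harmonic. He showed that it cannot when $M=S^2$ and $N$ is a closed oriented surface; see also \cite{jsz}. The solutions given by index theory \cite{ag} are uncoupled, and the coupled examples of \cite{jmz} have non-compact domain. Ammann \cite{a} proved that a coupled solution on a closed domain can occur only where $\dim\ker\slashed D$ jumps, and asked whether any exists. This was recently answered by B\'ek\'esi \cite{b}, on products with a circle, and by Jost and Zhu \cite{jz1,jz2}, who also settled the existence problem for maps from tori to closed oriented surfaces. These constructions use the fundamental group of the domain, and do not apply to $S^2$.

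Harmonic two-spheres are conformal, and in $S^n$, $\C P^n$ and other compact symmetric spaces they can be described by holomorphic data \cite{c,ew,br}. It is natural to ask whether Yang's theorem is the first case of a similar theory, in which all Dirac-harmonic spheres in a symmetric space lie over harmonic ones. We show that this is true in a few spaces of low dimension and false in almost all others.

The paper is arranged as follows. In Section \ref{s2} we write the equations in holomorphic form, and deduce a rigidity result and a way of transplanting solutions from $S^2$ to other surfaces. In Section \ref{s3} we study maps that are equivariant under a circle action with weights $(l+1,l)$. A harmonic spinor along such a map is produced by a heteroclinic solution of one scalar differential equation. In Section \ref{s4} we minimize the energy under this constraint. Since the two weights are nearly equal, the constraint can be met with less energy than any non-constant harmonic map in this class has. Section \ref{s5} proves the main theorems, which are the following. We write $H^n$ and $\C H^n$ for the real and complex hyperbolic spaces.

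\begin{thm}\label{t1}
Let $X$ be $S^4$, $\C P^2$, $H^4$ or $\C H^2$ with its standard metric. There is $C>0$ such that for every sufficiently large integer $l$ there is a smooth Dirac-harmonic map $(\phi_l,\psi_l)$ from $S^2$ to $X$ with these properties:
\begin{enumerate}
\item $\phi_l$ is neither harmonic nor weakly conformal;
\item $(\phi_l^{-1}TX)^{\C}\cong\cO(1)^{\oplus2}\oplus\cO(-1)^{\oplus2}$ as a holomorphic bundle;
\item $C^{-1}l\leq\int_{S^2}|d\phi_l|^2\leq Cl$.
\end{enumerate}
\end{thm}

For the general statement consider the two lists
\begin{gather}
S^2,\ S^3,\ SU(3)/SO(3),\ H^2,\ H^3,\ SL(3,\R)/SO(3),\ Sp(2,\R)/U(2);\label{list1}\\
SO(5)/(SO(2)\times SO(3)),\ SU(4)/SO(4),\ SL(4,\R)/SO(4).\label{list2}
\end{gather}

\begin{thm}\label{t2}
Let $N$ be a complete locally symmetric space, and let $N_1,\dots,N_r$ be the non-flat irreducible factors of its universal cover, taken up to scale.
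\begin{enumerate}
\item If every $N_i$ belongs to \eqref{list1}, then every Dirac-harmonic sphere in $N$ is uncoupled.
\item If some $N_i$ belongs to neither list, then $N$ contains coupled Dirac-harmonic spheres of arbitrarily large energy, none of which factors through a branched covering $S^2\to S^2$ of degree greater than one. Moreover every closed surface, with any metric and any spin structure, admits coupled Dirac-harmonic maps to $N$ of arbitrarily large energy.
\end{enumerate}
In particular, coupled Dirac-harmonic spheres exist in the round $S^n$ if and only if $n\geq4$, in $\C P^n$ if and only if $n\geq2$, and in a compact simple Lie group with bi-invariant metric if and only if its dimension exceeds three.
\end{thm}

We do not decide the three spaces in \eqref{list2}. Note that by Theorem \ref{t2} every complete hyperbolic manifold of dimension at least four contains non-constant Dirac-harmonic spheres, although it contains no non-constant harmonic sphere.

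Obtaining the spinor term as a Lagrange multiplier is an idea used by Jost and Zhu \cite{jz1,jz2} for surface targets, where the connection is abelian. The isotropic planes of Section \ref{s3} are twistor lifts in the sense of Eells and Salamon \cite{es}. The use of a strict energy inequality to obtain compactness follows Brezis and Coron \cite{bc}.

Throughout, $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$, which is opposite to the sign in \cite{y}. We extend $R$ complex linearly, and write $(\ ,\ )$ for the complex bilinear extension of the metric. For symmetric spaces we refer to \cite{h}.

\section{Dirac-harmonic maps in complex coordinates}\label{s2}

Let $z=x+iy$ be a coordinate in which the metric of $M$ is $\lambda|dz|^2$. As in \cite{y}, take unit spinors $\psi^\pm\in\Sigma^\pm M$ with $e_1\cdot\psi^\pm=\pm\psi^\mp$ and $e_2\cdot\psi^\pm=i\psi^\mp$, where $e_1,e_2$ is the normalized coordinate frame. Write
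$$\psi=\lambda^{-1/4}(\psi^+\otimes a-\psi^-\otimes\bar b).$$
Then $a\,(dz)^{1/2}$ and $b\,(dz)^{1/2}$ are global sections of $K_M^{1/2}\otimes(\phi^{-1}TN)^\C$, where $K_M^{1/2}$ is the square root of the canonical bundle given by the spin structure. We give $(\phi^{-1}TN)^\C$ the holomorphic structure $\n_{\bar z}$.

\begin{pro}
The pair $(\phi,\psi)$ is Dirac-harmonic if and only if
\begin{equation}\label{dh}
\n_{\bar z}a=\n_{\bar z}b=0,\qquad \n_x\phi_x+\n_y\phi_y=\re\big[R(a,b)(\phi_x+i\phi_y)\big].
\end{equation}
\end{pro}

\begin{proof}
By conformal invariance we may take $\lambda=1$. Then $\slashed D\psi=2\psi^-\otimes\n_{\bar z}a+2\psi^+\otimes\n_z\bar b$, and integration by parts gives
$$L=\int|d\phi|^2-4\re(b,\n_{\bar z}a).$$
Varying $a$ and $b$ gives the first two equations. Now vary $\phi$ in a direction $Y$ and transport $a,b$ in parallel. The variation of $(b,\n_{\bar z}a)$ is $(R(Y,\phi_{\bar z})a,b)=-(R(a,b)\phi_{\bar z},Y)$, which gives the last equation.
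\end{proof}

The system \eqref{dh} is preserved by constant rescaling of the target and by composition with totally geodesic isometric immersions. It splits over Riemannian products.

\begin{pro}\label{rigid}
Every Dirac-harmonic sphere in $N$ is uncoupled if $\dim N\leq3$, or if $N$ is $SU(3)/SO(3)$, $SL(3,\R)/SO(3)$ or $Sp(2,\R)/U(2)$.
\end{pro}

\begin{proof}
The products $(a,a)$, $(a,b)$, $(b,b)$ define holomorphic one-forms on $S^2$, so they vanish. If $\dim N\leq3$, an isotropic subspace has dimension at most one. Hence $a\wedge b=0$ and $R(a,b)=0$.

In the other cases write $N=G/K$ and $\fr g=\fr k\oplus\fr p$. The pull-back of $G\to N$, with its canonical connection, defines a holomorphic $K^\C$-bundle on $S^2$. By Grothendieck's theorem \cite{g}, every such bundle is induced from $\cO(1)$ by a homomorphism $\C^*\to K^\C$. Let $\eta\in\fr k^\C$ be its generator, and let $\fr k_m\subset\fr k^\C$, $\fr p_m\subset\fr p^\C$ be the eigenspaces of $\operatorname{ad}\eta$. Then
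$$(\phi^{-1}TN)^\C=\bigoplus_m\fr p_m\otimes\cO(m).$$
Since $K_M^{1/2}=\cO(-1)$, the sections $a$ and $b$ have components only in the summands with $m\geq1$.

In all three cases $[\fr k^\C,\fr k^\C]\cong\fr{sl}(2,\C)$, and this algebra contains $\eta$. This is clear for $K=SO(3)$. For $K=U(2)$ the space $N$ is contractible, so the determinant bundle has degree zero and $\eta$ is trace-free. Thus the eigenvalues of $\operatorname{ad}\eta$ on $\fr k^\C$ are $0,\pm d$ for some $d\geq0$. As an $\fr{sl}(2,\C)$-module, $\fr p^\C$ is $\mathrm{Sym}^4\C^2$ or $(\mathrm{Sym}^2\C^2)^{\oplus2}$, so the eigenvalues on $\fr p^\C$ are integer multiples of $d$. If $d=0$, then $a=b=0$. If $d>0$, then $[a,b]$ has components only in the spaces $\fr k_m$ with $m\geq2d$, which are zero. Hence $R(a,b)=-\operatorname{ad}[a,b]=0$.
\end{proof}

The next proposition uses meromorphic spinors with exact square, which appear in the work of Artebani and Pirola \cite{ap}.

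\begin{pro}\label{pull}
For every closed spin surface $M$ there is a non-constant holomorphic map $f:M\to S^2$ with the following property. If $\phi$ is the map part of a Dirac-harmonic sphere, then $\phi\circ f$ is the map part of a Dirac-harmonic map on $M$.
\end{pro}

\begin{proof}
Let $g$ be the genus and fix $p\in M$. By Riemann--Roch, the meromorphic sections $\sigma$ of $K_M^{1/2}$ with a pole of order at most $2g+1$ at $p$, and no other pole, form a space of dimension at least $2g+1$. The form $\sigma^2$ has no residue. Its $2g$ periods are homogeneous quadratic polynomials in $\sigma$, so they have a common zero $\sigma\neq0$. Hence $\sigma^2=df$, where $f$ has a single pole, at $p$, of some order $r\geq1$. The pole of $\sigma$ has order $(r+1)/2\leq r$.

Let $(\phi,a,b)$ solve \eqref{dh} on $S^2=\C\cup\{\infty\}$. Then $|a|+|b|=O(|z|^{-1})$ at $\infty$. So the holomorphic sections $\sigma\otimes(a\circ f)$ and $\sigma\otimes(b\circ f)$ are bounded near $p$, and extend across it. Since $\sigma^2=df$, they solve \eqref{dh} together with $\phi\circ f$.
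\end{proof}

\section{Equivariant harmonic spinor fields}\label{s3}

From now on $X$ is one of the four spaces in Theorem \ref{t1}. Put $\kappa=1$ if $X$ is compact and $\kappa=-1$ otherwise. In the \emph{real cases} $S^4,H^4$ the sectional curvature is $\kappa$. In the \emph{complex cases} $\C P^2,\C H^2$ the holomorphic sectional curvature is $4\kappa$.

We use the standard conformal chart in the real cases and the standard affine chart in the complex cases. The coordinate $w=(w_1,w_2)$ ranges over $\C^2$ if $\kappa=1$, and over the unit ball if $\kappa=-1$. The group $U(2)$ and complex conjugation act by isometries. Multiplication by $i$ in the chart is an orthogonal complex structure $J$, which is parallel in the complex cases.

The real points of the chart form a totally geodesic surface $B$ with normal bundle $JTB$. In geodesic polar coordinates its metric is $d\rho^2+s^2d\beta^2$, where $s=\sin\rho$ or $\sinh\rho$. Put $c=ds/d\rho$, $e_1=\partial_\rho$ and $e_2=s^{-1}\partial_\beta$. Let $E_1,E_2$ be the smooth oriented orthonormal frame of $B$ with $e_1=\cos\beta\,E_1+\sin\beta\,E_2$. The vectors $e_k,Je_k$ are parallel along rays, and
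$$\n_{\partial_\beta}e_1=c\,e_2,\qquad\n_{\partial_\beta}Je_1=\nu Je_2,\qquad Jw=A\,Je_1 .$$
Here $w$ is the position vector, $(\nu,A)=(1,s)$ in the real cases, and $(\nu,A)=(c,sc)$ in the complex cases.

For $0\leq\ep\leq1$ let $\xi$ be the Killing field generating
$$g_\theta(w)=(e^{i(1+\ep)\theta}w_1,\ e^{i\theta}w_2).$$
Conjugation reverses $\xi$. Hence along $B$ the field $\xi$ is normal, and $\n\xi$ interchanges tangent and normal vectors. Define $\Lambda:TB\to JTB$ by $\Lambda e=\n_e\xi$. Then $\n_n\xi=-\Lambda^Tn$ for normal $n$. At the origin, $\Lambda=J\diag(1+\ep,1)$. For $\ep=0$ we have $\Lambda e_1=A_\rho Je_1$ and $\Lambda e_2=(A\nu/s)Je_2$.

By a \emph{curve} we mean a map $\g:\R\to B$ that belongs to $H^1(\R,\R^2)$ in the chart. In particular $\g(\pm\infty)=0$. Put
$$\phi(t,\theta)=g_\theta\g(t),\qquad I(\g)=\int_\R\big(|\g'|^2+|\xi(\g)|^2\big)dt .$$
The tension field of $\phi$ at $\theta=0$ is
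$$\tau=\n_t\g'+\n_\xi\xi=\n_t\g'-\tfrac12\n|\xi|^2 ,$$
and it is tangent to $B$. Set
$$I_*=2\quad\text{if }X=\C P^2,\qquad I_*=8\quad\text{otherwise}.$$
Since $\xi=Jw+\ep J(w_1,0)$ and $d\rho(w_1,0)\geq0$ on $B$, we have $|\xi|\geq A$. Therefore
$$I(\g)\geq2\int_\R A|\rho'|\,dt\geq4\int_0^{\max\rho}A\,d\rho .$$
As $\max\rho$ approaches the boundary of the chart, the right side tends to $I_*$ if $\kappa=1$, and to $\infty$ if $\kappa=-1$. Thus, for $I_1<I_*$:
\begin{equation}\label{cpt}
\text{curves with }I\leq I_1\text{ lie in a compact subset of }B\text{ independent of }\ep .
\end{equation}
On such a set $I(\g)$ is comparable to $\|\g\|_{H^1}^2$.

Let $\zeta=t+i\theta$. An invariant field $(g_\theta)_*v(t)$ along $\phi$ satisfies $\n_\theta v=\n_v\xi$. So it is holomorphic in $\zeta$ exactly when $\n_tv=-i\n_v\xi$. The product $(v,\tilde v)$ of two solutions is constant. We consider only solutions $v=e-in$ with $e\in TB$ and $n\in JTB$ real. For these the equation reads
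\begin{equation}\label{lin}
\n_te=\Lambda^Tn,\qquad\n_tn=\Lambda e .
\end{equation}
If $Q(t):TB\to JTB$ solves
\begin{equation}\label{ric}
\n_tQ=\Lambda-Q\Lambda^TQ ,
\end{equation}
then its graph $\{e-iQe\}$ is invariant under \eqref{lin}. A solution of \eqref{ric} that is an isometry at one time is an isometry at all times, and its graph is then an isotropic plane.

We shall mainly use the isometries for which $J^{-1}Q$ is a reflection:
\begin{equation}\label{Q}
QE_1=\cos\de\,JE_1+\sin\de\,JE_2,\qquad QE_2=\sin\de\,JE_1-\cos\de\,JE_2 .
\end{equation}
Applying \eqref{ric} to $E_1$ and pairing with $QE_2$, we find that it is equivalent to
\begin{equation}\label{del}
\de'=(2-\nu-c)\beta'+\lan QE_1,\Lambda E_2\ran-\lan\Lambda E_1,QE_2\ran .
\end{equation}
The form $(2-\nu-c)d\beta$ is smooth and vanishes at the origin. The matrix of $\Lambda$ in the frames $E_k,JE_k$ is an even function of $w$. Hence, on compact subsets of $B$ and uniformly in $\ep$,
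\begin{equation}\label{del1}
\de'=-\ep\sin\de+h,\qquad|h|\leq C\big(|\g'|^2+|\xi|^2\big).
\end{equation}
For $\ep=0$, in terms of $\chi=\de-2\beta$, equation \eqref{del} becomes
\begin{equation}\label{chi}
\chi'+(\nu+c)\beta'=F(\rho)\sin\chi ,
\end{equation}
where $F=A\nu/s-A_\rho$. Thus $F=1-c$ in the real cases and $F=1-c^2$ in the complex cases.

In the rest of this section $\ep>0$. We call $(\g,\de)$ \emph{admissible} if $\g$ is a curve and $\de:\R\to\R/2\pi\Z$ solves \eqref{del} with
$$\de(-\infty)=0,\qquad\de(+\infty)=\pi .$$

In the frames $E_k,JE_k$, the coefficient matrix of \eqref{lin} is a constant matrix plus a term of size $O(|\g||\g'|+|\g|^2)$, which is integrable. The constant matrix has the eigenvectors and eigenvalues
$$E_1\mp iJE_1:\ \pm(1+\ep),\qquad E_2\mp iJE_2:\ \pm1 .$$
These eigenvalues are real and simple. By Levinson's theorem on integrable perturbations \cite[Ch.~3, \S8]{cl}, each solution $v\neq0$ has at each end an \emph{exponent}: an eigenvalue $\mu$ such that $e^{-\mu t}v(t)$ converges to a non-zero eigenvector for $\mu$.

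\begin{pro}\label{nol2}
If $I(\g)<I_*$, then \eqref{lin} has no non-zero solution in $L^2(\R)$.
\end{pro}

\begin{proof}
Such a solution $v$ has a positive exponent at $-\infty$ and a negative one at $+\infty$. In the complex cases its $(1,0)$ and $(0,1)$ parts are again $L^2$ solutions. But a solution of type $(1,0)$ has only positive exponents, and one of type $(0,1)$ has only negative exponents. So $v=0$.

In the real cases, the constant $(v,v)=|e|^2-|n|^2$ is zero. Let $Q$ be the solution of \eqref{ric} for which $Qe=n$ and $J^{-1}Q$ is a rotation. The signs of the exponents show that $Q\to J$ at $-\infty$ and $Q\to-J$ at $+\infty$. So $W=\tr(Q^T\Lambda)$ goes from $2+\ep$ to $-(2+\ep)$. Put $T=Q^T\Lambda$. The Killing identity $\n_Y(\n\xi)=R(Y,\xi)$ gives
\begin{align*}
W'&=|T|^2-\tr(T^2)+\sum_k\lan R(\g',\xi)E_k,QE_k\ran\\
&\geq-\kappa\lan\xi,Q\g'\ran\geq-\tfrac12\big(|\g'|^2+|\xi|^2\big).
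\end{align*}
Hence $I(\g)\geq4(2+\ep)>I_*$, a contradiction.
\end{proof}

\begin{pro}\label{vv}
Let $(\g,\de)$ be admissible, with $I(\g)<I_*$. Then the graph of $Q$ is spanned by two solutions $v_1,v_2$ of \eqref{lin} whose exponents at $(-\infty,+\infty)$ are $(1+\ep,1)$ and $(-1,-1-\ep)$, respectively.
\end{pro}

\begin{proof}
By \eqref{Q}, solutions in the graph have exponent $1+\ep$ or $-1$ at $-\infty$, and exponent $1$ or $-1-\ep$ at $+\infty$. These solutions form a plane, and the eigenvalues are simple, so both values occur at each end. Choose $v_1$ with exponent $1+\ep$ at $-\infty$, and $v_2$ with exponent $-1-\ep$ at $+\infty$. Proposition \ref{nol2} determines their other exponents. In particular $v_1$ and $v_2$ are independent.
\end{proof}

For $v_1,v_2$ in the graph of an isometry \eqref{Q} we have
\begin{equation}\label{curv0}
R(v_1,v_2)u=\kappa'\big((v_2,u)v_1-(v_1,u)v_2\big),
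\end{equation}
with $\kappa'=\kappa$ in the real cases and $\kappa'=2\kappa$ in the complex cases. In the real cases this is the formula for constant curvature. In the complex cases it suffices to check it on one basis. The eigenvectors of $J^{-1}Q$ give a basis with $Jv_1=iv_1$, $Jv_2=-iv_2$ and $(v_1,v_2)=0$. Now \eqref{curv0} follows from
\begin{align*}
\kappa^{-1}R(v_1,v_2)u={}&(v_2,u)v_1-(v_1,u)v_2+(Jv_2,u)Jv_1\\
&-(Jv_1,u)Jv_2-2(Jv_1,v_2)Ju .
\end{align*}
Write $v_k=f_k-iQf_k$, and let $j$ be rotation by $\pi/2$ in $TB$. Then \eqref{curv0} gives
\begin{equation}\label{curv}
Z:=\re\big[R(v_1,v_2)(\g'+i\xi)\big]=-\kappa'\det(f_1,f_2)\,j\big(\g'+Q^{-1}\xi\big).
\end{equation}

\begin{pro}\label{first}
No admissible pair satisfies $\g'=Q^{-1}\xi$ almost everywhere, or $\g'=-Q^{-1}\xi$ almost everywhere.
\end{pro}

\begin{proof}
Otherwise $(\g,\de)$ is an orbit of a smooth vector field on $B\times\R/2\pi\Z$, and it tends to $(0,0)$ as $t\to-\infty$. The linearization at this point is
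$$(w_1,w_2)'=\pm\big((1+\ep)w_1,-w_2\big),\qquad\de'=-\ep\de .$$
So the unstable manifold is a curve tangent to one of the two coordinate axes of $B$. The vector field is invariant under $(w_1,w_2,\de)\mapsto(w_1,-w_2,-\de)$ and $(w_1,w_2,\de)\mapsto(-w_1,w_2,-\de)$. Hence each axis, with $\de=0$, is invariant, and one of them contains the unstable manifold. This gives $\de\equiv0$, contrary to $\de(+\infty)=\pi$.
\end{proof}

\section{Energy estimates and constrained minimizers}\label{s4}

\begin{pro}\label{test}
There are $I_1<I_*$ and $\ep_0>0$ such that, for $0<\ep<\ep_0$, there is an admissible pair with $I(\g)\leq I_1$.
\end{pro}

\begin{proof}
We first take $\ep=0$. We construct a continuous family of compactly supported Lipschitz curves, parametrized by a compact interval, with $I<I_*$. Let $\Delta$ be the final value of the real solution of \eqref{del} that starts from $\de=0$. The family will have $|\Delta|<\pi$ at one end and $|\Delta|>\pi$ at the other.

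These strict inequalities persist for small $\ep$, by continuous dependence. Some member of the family then has $\Delta=\pm\pi$. Since $0$ and $\pi$ are equilibria of \eqref{del} while $\g=0$, that member is admissible.

\emph{Case 1: $X\neq\C P^2$.} Fix a small $r>0$. Let $\g$ move at constant speed along a ray from the origin to $\rho=r$, in unit time. Let it then move on the circle $\rho=r$ for a time $T$, with
$$\beta'=\beta_r:=\frac{F}{\nu+c}\Big|_{\rho=r},$$
and return along a ray in unit time. On a ray, equation \eqref{chi} does not involve $\beta$. So we can choose the first ray such that $\de=0$ at the start and $\chi=\pi/2$ on reaching the circle. By \eqref{chi}, $\chi$ stays equal to $\pi/2$ on the circle, so $\de'=2\beta_r$ there.

As $r\to0$, we have $|\beta_r|\sim r^2/4$ in the real cases and $|\beta_r|\sim r^2/2$ for $\C H^2$. The energy density on the circle is $s^2\beta_r^2+A^2\sim r^2$. The two rays contribute $O(r^2)$ to $I$ and to $\Delta$. Let $T$ range over $[0,7/(4|\beta_r|)]$. Then $I\leq7+o(1)<8$, while $|\Delta|$ goes from $o(1)$ to $7/2+o(1)>\pi$.

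\emph{Case 2: $X=\C P^2$.} Fix a large $T$. Put $\tan\rho=e^{T-|t|}$ for $|t|\leq3T$, and let $\rho$ decrease linearly to zero on $3T\leq|t|\leq3T+1$. For $m\in[0,3]$ put
$$\beta'=me^{-T}/T\quad\text{for }|t|\leq T/2,\qquad\beta'=0\quad\text{otherwise}.$$
On $|t|\leq3T$ we have $|\rho'|=A$, so $\rho'^2+A^2=|(\sin^2\rho)'|$. Therefore, for large $T$,
$$I\leq2-\frac{2}{1+e^{2T}}+\frac{9e^{-2T}}{T}+O(e^{-4T})<2 .$$

Let $\chi$ solve \eqref{chi} with $\chi(0)=\pi/2$. Fix the additive constant in $\beta$ so that $\de=\chi+2\beta$ starts from $0$. The function $y=\log\tan(\chi/2)$ satisfies
$$y'=\sin^2\rho-2\beta'\cos\rho\,\cosh y,\qquad y(0)=0,$$
and is odd. On $[0,T/2]$ we have $\cos\rho\leq e^{t-T}$. As long as $|y|\leq t+1$, the last term of the equation is therefore $O(e^{-T}/T)$. So the bound on $y$ persists on $[0,T/2]$, and
$$y(3T+1)=\int_0^{3T+1}\sin^2\rho\,dt+o(1)=T+o(1).$$
Thus $\chi$ goes from $(2+o(1))e^{-T}$ to $\pi-(2+o(1))e^{-T}$, and
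$$\Delta=\pi+(2m-4+o(1))e^{-T}.$$
This is less than $\pi$ for $m=0$ and greater than $\pi$ for $m=3$.
\end{proof}

\begin{pro}\label{min}
For $0<\ep<\ep_0$, the functional $I$ attains its infimum over admissible pairs. The minimum lies between $I_0$ and $I_1$, where $I_0>0$ is independent of $\ep$.
\end{pro}

\begin{proof}
Let $\g$ be any curve with $I(\g)\leq I_1$, and let $\de$ solve \eqref{del}. By \eqref{cpt} and \eqref{del1},
\begin{equation}\label{cos}
(\cos\de)'=\ep\sin^2\de-h\sin\de,\qquad\int_\R|h|\,dt\leq CI(\g).
\end{equation}
Hence $\ep\int\sin^2\de\leq2+CI_1$. It follows that $\cos\de$ has limits at both ends, each equal to $1$ or $-1$. For an admissible pair, \eqref{cos} also gives $2\leq CI(\g)$, which is the lower bound.

Let $(\g_k,\de_k)$ be a minimizing sequence with $I(\g_k)\leq I_1$. By \eqref{del}, the $\de_k'$ are bounded in $L^2$ on unit intervals, so the $\de_k$ are uniformly equicontinuous. Each zero of $\cos\de_k$ thus lies in an interval of fixed length on which $\sin^2\de_k\geq1/2$. So the zero set of $\cos\de_k$ is covered by a bounded number of unit intervals. After passing to a subsequence, there are $R>0$ and times $t_k^1<\dots<t_k^q$, with $t_k^{p+1}-t_k^p\to\infty$, such that every zero lies within $R$ of one of these times.

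On each component of the complement of the intervals $[t_k^p-R,t_k^p+R]$, the function $\cos\de_k$ has a constant sign. We may assume these signs are independent of $k$. The first is positive and the last is negative. So for some $p$ the sign is positive on the left of the $p$-th interval and negative on its right.

Translate $t_k^p$ to $0$. A subsequence converges locally uniformly to a pair $(\g,\de)$, with $\g_k\rightharpoonup\g$ in $H^1$. Equation \eqref{del} is affine in $\g'$, so it passes to the limit, and $I(\g)\leq\liminf I(\g_k)$. Moreover $\cos\de\geq0$ for $t<-R$ and $\cos\de\leq0$ for $t>R$. Since the limits of $\cos\de$ are $\pm1$, the pair $(\g,\de)$ is admissible.
\end{proof}

\begin{pro}\label{el}
Let $(\g,\de)$ be a minimizer, and let $v_1,v_2$ be as in Proposition \ref{vv}. Then $\g$ is real analytic, and there is a real constant $m\neq0$ such that
\begin{equation}\label{eleq}
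\tau=m\re\big[R(v_1,v_2)(\g'+i\xi)\big].
\end{equation}
Moreover $\tau\not\equiv0$ and $|\g'|\not\equiv|\xi|$.
\end{pro}

\begin{proof}
Fix $T>0$ and consider the curves $\g+Y$ in the chart, with $Y\in H_0^1((-T,T),\R^2)$ small. Let $Q_Y$ and $v_Y$ solve \eqref{ric} and \eqref{lin} along $\g+Y$, and agree with $Q$ and $v_2$ at $t=-T$. Define
$$G(Y)=\big(v_1(T),v_Y(T)\big).$$
This is a smooth real function of $Y$, and $G(0)=0$.

At $t=T$ write $v_1=f_1-iQf_1$ and $v_Y=f-iQ_Yf$, and write $Q^{-1}Q_Y=e^{\alpha j}$ with $\alpha$ small. Then
$$G(Y)=\lan f_1,(1-e^{\alpha j})f\ran=-2\sin(\alpha/2)\,\lan f_1,je^{\alpha j/2}f\ran .$$
The last factor is non-zero for small $Y$, because $f$ is close to $f_2$ and $f_1,f_2$ are independent. So $G(Y)=0$ implies $Q_Y(T)=Q(T)$, and then $\g+Y$ belongs to an admissible pair. Hence $Y=0$ is a local minimum of $I(\g+Y)$ on $\{G=0\}$.

Let $u$ be the covariant derivative of $v_Y$ in the direction $Y$, at $Y=0$. Differentiating $\n_tv+i\n_v\xi=0$ and using the Killing identity, we get
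$$\n_tu+i\n_u\xi=R(\g'+i\xi,Y)v_2,\qquad u(-T)=0 .$$
Since $v_1$ solves the homogeneous equation and $\n\xi$ is skew,
$$dG(Y)=\int\big(R(\g'+i\xi,Y)v_2,v_1\big)dt=-\int\lan Z,Y\ran\,dt,$$
with $Z$ as in \eqref{curv}. By \eqref{curv} and Proposition \ref{first}, $Z$ does not vanish almost everywhere. So $dG\neq0$ for all large $T$.

We also have $dI(Y)=-2\int\lan\tau,Y\ran$ in the weak sense. The Lagrange multiplier rule now gives $\tau=mZ$ on $(-T,T)$, and $m$ is independent of $T$ because $Z\not\equiv0$. This equation shows that $\g''\in L^1_{\rm loc}$, so $\g\in C^1$. Then $(\g,v_1,v_2,\de)$ is a classical solution of an analytic system of ordinary differential equations, and so is analytic.

If $\tau\equiv0$, then $e=\g'$ and $n=\xi(\g)$ solve \eqref{lin}. This solution lies in $L^2$, and is non-zero because $I(\g)>0$. That contradicts Proposition \ref{nol2}. Hence $\tau\not\equiv0$ and $m\neq0$.

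Finally, suppose $|\g'|\equiv|\xi|$. Differentiating gives $\lan\tau,\g'\ran=0$, so by \eqref{curv} the vectors $\g'$ and $Q^{-1}\xi$ are linearly dependent. They have the same length, so $\g'=\pm Q^{-1}\xi$ at each time. By analyticity one sign holds for all times, which contradicts Proposition \ref{first}.
\end{proof}

\section{Proof of the main theorems}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $l>1/\ep_0$ be an integer and put $\ep=1/l$. Take $\g,v_1,v_2,m$ from Proposition \ref{el}. Since $g_{2\pi l}$ is the identity, $\phi(t,\theta)=g_\theta\g(t)$ is defined on the cylinder $\C/2\pi il\Z$. We identify this cylinder with $S^2\setminus\{0,\infty\}$ by $z=e^{\zeta/l}$. Put $\mu=1+\ep/2$ and
$$a=e^{-\mu\zeta}(g_\theta)_*v_1(t),\qquad b=m\,e^{\mu\zeta}(g_\theta)_*v_2(t).$$
These fields are holomorphic, and the exponential factors cancel in $R(a,b)$. So \eqref{eleq} shows that $(\phi,a,b)$ solves \eqref{dh} in the coordinate $\zeta$.

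Since $\mu l=l+\frac12$, both $a$ and $b$ change sign once around the cylinder. So does $(d\zeta)^{1/2}=(l/z)^{1/2}(dz)^{1/2}$. Thus $a(d\zeta)^{1/2}$ and $b(d\zeta)^{1/2}$ are single-valued sections for the spin structure of $S^2$.

By Proposition \ref{vv}, each of $|a|$ and $|b|$ is asymptotic at each end to a positive multiple of $e^{-\ep|t|/2}$. This function equals $|z|^{1/2}$ near $0$ and $|z|^{-1/2}$ near $\infty$. So the norms of the two sections, in a smooth metric on $S^2$, have finite positive limits at both poles. In particular $\psi$ is bounded. Also
$$\int|d\phi|^2=2\pi l\,I(\g)\in[2\pi lI_0,\,2\pi lI_1].$$

The removable singularity theorem of \cite{cjlw1} states that a smooth Dirac-harmonic map from a punctured disc to a closed manifold, with $\int(|d\phi|^2+|\psi|^4)<\infty$, extends to a smooth solution on the disc. It applies here, because the image of $\phi$ lies in a compact ball of the chart, and this ball embeds isometrically in a closed four-manifold. We obtain a smooth Dirac-harmonic sphere satisfying (3). Property (1) is the last assertion of Proposition \ref{el}.

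The two sections are pointwise independent on the cylinder. They are also independent at the poles, since $v_1$ and $v_2$ are asymptotic at each end to orthogonal eigenvectors. Hence they define an isotropic holomorphic subbundle $P\cong\cO(1)^{\oplus2}$ of $(\phi^{-1}TX)^\C$. The bilinear form identifies the quotient with $P^*\cong\cO(-1)^{\oplus2}$. The extension splits because $H^1(S^2,\cO(2))=0$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(1) A Dirac-harmonic sphere lifts to the universal cover, where it splits into one solution for each factor. The component in the flat factor is uncoupled, and so are the others by Proposition \ref{rigid}.

(2) Let $N_i$ belong to neither list. Let $\fr g$ be the isometry algebra of $N_i$ or of its dual, whichever is of non-compact type. Then $\fr g$ is a non-compact simple real Lie algebra, other than
$$\fr{sl}(2,\R),\quad\fr{sl}(2,\C),\quad\fr{sl}(3,\R),\quad\fr{sp}(2,\R)\cong\fr{so}(3,2),\quad\fr{sl}(4,\R)\cong\fr{so}(3,3).$$
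We claim that $\fr g$ contains $\fr{so}(4,1)$ or $\fr{su}(2,1)$. We go through the classification \cite[Ch.~X]{h}.
\begin{itemize}
\item A complex simple algebra of rank at least two contains $\fr{sl}(3,\C)\supset\fr{su}(2,1)$ or $\fr{so}(5,\C)\supset\fr{so}(4,1)$.
\item The algebra $\fr{so}(4,1)\cong\fr{sp}(1,1)$ is contained in $\fr{sl}(n,\R)$ for $n\geq5$, in $\fr{sl}(n,\mathbb H)$ for $n\geq2$, in $\fr{so}(p,q)$ for $p\geq4$, $q\geq1$, and in $\fr{sp}(p,q)$ for $p,q\geq1$.
\item The algebra $\fr{su}(2,1)$ is contained in $\fr{su}(p,q)$ for $p\geq2$, $q\geq1$, in $\fr{so}^*(2n)$ and $\fr{sp}(n,\R)$ for $n\geq3$, and in $\fr g_{2(2)}$.
\item Every non-compact real form of $\fr f_4,\fr e_6,\fr e_7,\fr e_8$ contains $\fr f_{4(4)}\supset\fr{so}(5,4)$ or $\fr f_{4(-20)}\supset\fr{so}(8,1)$.
\end{itemize}
This proves the claim.

By Mostow's theorem \cite{m}, a Cartan decomposition of a semisimple subalgebra $\fr h\subset\fr g$ extends to a Cartan decomposition $\fr k\oplus\fr p$ of $\fr g$. Then $\fr h\cap\fr p$ is a Lie triple system, and so is $i(\fr h\cap\fr p)$ in the compact dual. Consequently, for one of the four spaces $X$, suitably rescaled, there is a totally geodesic isometric immersion $\iota:X\to N$. Composing the solutions of Theorem \ref{t1} with $\iota$, we get coupled Dirac-harmonic spheres in $N$ whose energies tend to infinity.

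The bundle $((\iota\circ\phi_l)^{-1}TN)^\C$ has $(\phi_l^{-1}TX)^\C$ as a parallel summand, so its splitting into line bundles contains $\cO(1)$. If $\iota\circ\phi_l$ factored through a branched covering of degree $d$, every degree in this splitting would be divisible by $d$. Hence $d=1$.

Finally, let $M$ be a closed spin surface, and take $f$ from Proposition \ref{pull}. The maps $\iota\circ\phi_l\circ f$ are the map parts of Dirac-harmonic maps on $M$. They are not harmonic, since $f$ is a local conformal diffeomorphism away from finitely many points. Their energies are $\deg f$ times those of $\iota\circ\phi_l$, and so tend to infinity.
\end{proof}

\begin{rem}\rm
The proof of Proposition \ref{rigid} also shows that null-homotopic Dirac-harmonic spheres in $SO(5)/(SO(2)\times SO(3))$ are uncoupled. The solutions constructed above are all null-homotopic. A coupled sphere in this space, if one exists, therefore requires a different construction.
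\end{rem}

\end{document}
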